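\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{constr}[theorem]{Construction}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\MSpin}{M\mathrm{Spin}}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\Hom}{Hom}

\title{Exceptional orbits and scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C21, 57S15, 57R18, 57R85}
\keywords{metrics of positive scalar curvature, torus actions, orbifolds}

\begin{document}

\begin{abstract}
We study locally free torus actions with smooth orbit space and exceptional orbits in codimension two.
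We find an obstruction to invariant metrics of positive scalar curvature which depends on the orders of the isotropy groups: the $\mathrm{Spin}^c$-indices of the orbit space have to vanish on a certain zonotope.
It follows that the theorems of Gromov--Lawson and Stolz do not extend to simply connected $S^1$-manifolds.
For instance, a Brieskorn sphere with pairwise coprime exponents $m_i$ has an invariant metric of positive scalar curvature if and only if $\sum 1/m_i>1$, and there are simply connected non-spin $S^1$-manifolds without such a metric.
We then prove a converse when the orbit space is simply connected and its principal part has abelian fundamental group.
Under a condition on $w_2$, the new obstruction and the $\alpha$-invariant are the only obstructions in all large dimensions.
If the exceptional set is a connected submanifold, this holds in every cohomogeneity at least five.
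\end{abstract}

\maketitle

\section{Introduction}

A closed simply connected manifold of dimension at least five has a metric of positive scalar curvature unless it is spin with non-zero $\alpha$-invariant \cite{GL,St1}.
Suppose now that a compact connected Lie group acts effectively on it.
This paper is concerned with two questions:
\begin{enumerate}
\item Is the existence of an \emph{invariant} metric of positive scalar curvature again decided by a spin condition and one index?
\item If it is not, what is the correct criterion?
\end{enumerate}

Non-abelian groups always admit invariant metrics of positive scalar curvature \cite{LY}, so only tori have to be considered.
For free actions B\'erard Bergery \cite{BB} reduced the problem to the orbit space.
Wiemeler \cite{W1} constructed invariant metrics whenever a circle subgroup has a fixed point component of codimension two, and B\"ar and Hanke \cite{BH} showed that these metrics form a contractible space.

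For the remaining circle actions the published results support a positive answer to the first question.
Hanke \cite{Ha} proved an equivariant Gromov--Lawson theorem for a large class of fixed point free actions.
Wiemeler treated semi-free actions in \cite{W1} and general actions in \cite{W2}.
He showed that, after passing to a connected sum of $2^k$ copies, the only obstruction is an $\hat A$-genus of the orbit space, which in the semi-free case is due to Lott \cite{Lo}.

In all of these theorems the union $M_{\max}$ of the principal orbits is simply connected.
For a simply connected $S^1$-manifold without fixed point components of codimension two, this can fail for only one reason, namely exceptional orbits in codimension two.
We show that such orbits change the answer, and we determine how.

To isolate their effect we work with \emph{Seifert manifolds} (Definition~\ref{def:seifert}).
These are closed manifolds $M$ with an effective locally free action of a torus $T$ such that $X=M/T$ is an oriented manifold.
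The exceptional orbits lie over cooriented submanifolds $\Sigma_1,\dots,\Sigma_k\subset X$ of codimension two in general position, and the generic isotropy group over $\Sigma_i$ is $\Z_{m_i}$.
Let $a_i\in H^2(X;\Z)$ be dual to $\Sigma_i$, and consider the zonotope
\begin{equation}\label{eq:Z}
Z=\Bigl\{\sum_{i=1}^k t_ia_i;\ |t_i|\le 1-\frac1{m_i}\Bigr\}\subset H^2(X;\R).
\end{equation}

\begin{theorem}[Theorem \ref{thm:obstruction}]\label{intro:obstruction}
Let $M$ be a Seifert manifold with an invariant metric of positive scalar curvature.
Then
\[
\langle e^{c/2}\hat A(X),[X]\rangle=0
\]
for every integral lift $c$ of $w_2(X)$ whose real class lies in $Z$.
If $X$ is spin, then also $\alpha(X)=0$.
\end{theorem}

This obstruction does not vanish on the most classical Seifert manifolds, and on them it is sharp.

\begin{cor}[Corollaries \ref{cor:brieskorn} and \ref{cor:spheres}]
Let $n\ge2$ and let $m_0,\dots,m_{n+1}\ge2$ be pairwise coprime.
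The Brieskorn sphere $\{z\in S^{2n+3};\ \sum z_i^{m_i}=0\}$ with its natural circle action has an invariant metric of positive scalar curvature if and only if $\sum 1/m_i>1$.
In particular, the standard sphere $S^{2n+1}$ has infinitely many fixed point free circle actions without such a metric.
\end{cor}

\begin{cor}[Corollary \ref{cor:nonspin}]
In every odd dimension at least five there is a closed simply connected non-spin $S^1$-manifold, with isotropy groups $1$ and $\Z_3$ only, which has no invariant metric of positive scalar curvature.
The same is true for the equivariant connected sum of any number of copies of it.
\end{cor}

So the first question has a negative answer.
In the theorems of \cite{Ha,W2} the hypotheses on $M_{\max}$ cannot be replaced by the same hypotheses on $M$.

Our main result concerns the second question.
Put $X^\circ=X-\bigcup\Sigma_i=M_{\max}/T$.
If $X$ is simply connected, let $\Lambda\subset H^2(X;\Z)$ be the lattice of those classes which are rational linear combinations of the $a_i$.

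\begin{theorem}[Theorems \ref{thm:nonspin} and \ref{thm:spin}]\label{intro:main}
Let $M$ be a Seifert manifold such that $X$ is simply connected of dimension $N\ge5$, the $\Sigma_i$ are non-empty and connected, and $\pi_1(X^\circ)$ is abelian.
There is a number $N_0$, depending only on the lattice $\Lambda$, its elements $a_i$ and the orders $m_i$, such that the following holds if $N$ is odd or $N\ge N_0$.
\begin{enumerate}
\item If the universal cover of $X^\circ$ is not spin, then $M$ has an invariant metric of positive scalar curvature.
\item If $w_2(X)$ is the reduction of an element of $\Lambda$, then $M$ has an invariant metric of positive scalar curvature if and only if all obstructions of Theorem~\ref{intro:obstruction} vanish.
\end{enumerate}
If $\Lambda$ has rank at most one, then (2) holds for all $N\ge5$.
\end{theorem}

If any two of the $\Sigma_i$ meet, then one of the cases (1) and (2) occurs (Lemma~\ref{lem:cases}).
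The rank condition is automatic if $k=1$ or $b_2(X)\le1$.
For $k=0$, part (2) is Stolz's theorem.
We do not know whether the restriction on $N$ is necessary in the other cases.
We prove no existence result for non-abelian $\pi_1(X^\circ)$.

Several ideas in the proofs have predecessors.
Cone angles smaller than $2\pi$ can be smoothed without losing positive scalar curvature; see Li and Mantoulidis \cite{LiM}.
We use the curvature gained in this process to compensate for the curvature of a line bundle in the $\mathrm{Spin}^c$ Lichnerowicz formula.
That formula goes back to Hitchin \cite{Hi}, and Botvinnik and Rosenberg \cite{BR} combined it with bordism theory.
In dimension four, LeBrun \cite{Le} obtained curvature estimates depending on cone angles from Seiberg--Witten theory.
Positively curved invariant metrics on Brieskorn spheres are known from Sasakian geometry \cite{BG}.
The proof of Theorem~\ref{intro:main} uses Hanke's bordism principle \cite{Ha} and Stolz's theorem on $\mathbb HP^2$-bundles \cite{St2}.
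It also needs a construction which removes crossings of exceptional strata (Lemma~\ref{lem:crossing}).

The contents of the sections are as follows.
In Section~\ref{sec:orbifolds} we translate the problem into one about orbifolds.
Section~\ref{sec:obstruction} contains the obstruction and its applications.
In Section~\ref{sec:construction} we construct metrics, and in Section~\ref{sec:abelian} we prove Theorem~\ref{intro:main}.

\section{Seifert manifolds and orbifolds}\label{sec:orbifolds}

Let $X$ be a closed oriented manifold of dimension $N\ge2$.
A \emph{weighted divisor} on $X$ is a family $(\Sigma_i,m_i)_{1\le i\le k}$ of integers $m_i\ge2$, called the orders, and of closed cooriented submanifolds $\Sigma_i$ of codimension two in general position.
Unless stated otherwise, $\Sigma_i$ may be empty or disconnected.

Choose Hermitian line bundles with sections $s_i$ which vanish transversally along $\Sigma_i$.
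Let $F\to X$ be the associated principal $T^k$-bundle, and view the $s_i$ as functions on $F$ with $s_i(tp)=t_is_i(p)$.
The torus $T^k$ acts on the manifold
\begin{equation}\label{eq:Y}
Y=\{(p,z)\in F\times\C^k;\ z_i^{m_i}=s_i(p)\text{ for all }i\}
\end{equation}
by $t(p,z)=((t_1^{m_1},\dots,t_k^{m_k})p,tz)$.
This action is effective and locally free.
Its quotient is an orbifold $\cX$ with underlying space $X$.
The local group at $x$ is $\prod_{x\in\Sigma_i}\Z_{m_i}$, and its factors rotate the normal planes of the $\Sigma_i$.
The same construction applies to manifolds with boundary.

\begin{definition}\label{def:seifert}
A \emph{Seifert manifold} is a closed manifold with an effective locally free torus action whose quotient orbifold is the orbifold $\cX$ of a weighted divisor.
\end{definition}

\begin{lemma}\label{lem:BB}
A Seifert manifold has an invariant metric of positive scalar curvature if and only if $\cX$ has a metric of positive scalar curvature.
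\end{lemma}
\begin{proof}
For free actions this is \cite[Theorem C]{BB}; see also \cite[Theorem 2.2]{W1}.
In one direction the quotient metric is multiplied by a power of the volume of the orbits.
In the other direction one takes a connection metric with small fibers.
Both curvature computations are local, so they can be done in orbifold charts.
There the volume of the orbits is to be read as the square root of the Gram determinant of a basis of the Lie algebra.
\end{proof}

We call a weighted divisor \emph{positive} if its orbifold has a metric of positive scalar curvature.
By a connection metric on a bundle with compact structure group we mean a submersion metric with totally geodesic fibers.
We use the following standard facts for compact orbifolds.
\begin{enumerate}
\item[(A)] A connection metric has positive scalar curvature if its fibers have positive scalar curvature and are small enough.
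Up to isotopy it is then independent of the connection and of the metric on the base.
\item[(B)] Near a closed suborbifold of codimension at least three, a metric of positive scalar curvature can be changed into a connection metric with torpedo fibers, keeping the scalar curvature positive.
Moreover, an isotopy of metrics of positive scalar curvature can be realized on a collar.
These constructions from \cite{GL,Ga} are equivariant (see \cite[Section 2]{Ha}), so they apply in orbifold charts.
\item[(C)] Let $X$ be a complex projective manifold and let the $\Sigma_i$ be complex hypersurfaces.
If $c_1(X)-\sum(1-1/m_i)[\Sigma_i]$ is a K\"ahler class, then the weighted divisor is positive.
Indeed, this class is $c_1(\cX)$, and the orbifold version of Yau's theorem gives a K\"ahler metric of positive Ricci curvature (see \cite[Chapter 5]{BG}).
\end{enumerate}
Positivity does not depend on the coorientations.

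\section{An obstruction to invariant metrics of positive scalar curvature}\label{sec:obstruction}

For a real two-form $\omega$ we denote by $|\omega|$ the operator norm of Clifford multiplication with $\omega$.
So a decomposable form of length one has norm one.
We call a pair $(g,\omega)$, consisting of a metric and a closed two-form on a closed orbifold, \emph{dominant} if
\[
q(u)=\int 4|du|^2+(\scal_g-2|\omega|)u^2>0
\]
for all non-zero functions $u$ of Sobolev class $H^1$.

\begin{lemma}\label{lem:smoothing}
Let $\cX'$ be the orbifold obtained from $\cX$ by omitting the member $(\Sigma_k,m_k)$.
Let $(g,\omega)$ be dominant on $\cX$ and let $|t|\le1-1/m_k$.
Then there is a dominant pair $(g',\omega')$ on $\cX'$ with
\[
[\omega']=[\omega]+2\pi t a_k\in H^2(X;\R).
\]
If $\omega=0$ and $t=0$, then we can take $\omega'=0$.
\end{lemma}
\begin{proof}
Write $\Sigma=\Sigma_k$ and $\beta=1/m_k$.
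The other members of the divisor give $\Sigma$ an orbifold structure.
The normal exponential map identifies a neighborhood of $\Sigma$ with a bundle $p\colon U\to\Sigma$ whose fibers are discs in the flat cone of angle $2\pi\beta$.
The other $\Sigma_i$ meet $U$ in unions of fibers.
Let $r$ be the distance from $\Sigma$, and let $h$ be the connection metric on $U$ given by $g|_\Sigma$ and the normal connection.

In a chart, $\Sigma$ is the fixed point set of a group of isometries, so it is totally geodesic.
Hence $g-h=O(r^2)$.
Moreover, $\omega-p^*(\omega|_\Sigma)=d\sigma$ for a smooth one-form $\sigma=O(r)$.
Let $\chi$ be a cutoff function which is $0$ on $[0,1]$ and $1$ on $[2,\infty)$.
For small $\delta>0$ we replace $g$ and $\omega$ on $U_\delta=\{r\le2\delta\}$ by
\[
h+\chi(r/\delta)(g-h)\qquad\text{and}\qquad \omega_\delta=p^*(\omega|_\Sigma)+d(\chi(r/\delta)\sigma).
\]
The scalar curvature of the new metric and the norm of $\omega_\delta$ are bounded independently of $\delta$.

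Next we round off the tips of the cones.
Fix a smooth disc with metric $d\rho^2+f(\rho)^2d\theta^2$, where $f$ is concave, $f(\rho)=\rho$ near $0$, and $f'=\beta$ near the boundary.
Choose it so that the boundary has length $2\pi\beta$.
We scale this disc by $\delta$ and substitute it for the part $\{r\le\delta\}$ of every fiber.
The result is a smooth metric $g_\delta$ on $\cX'$.
If $K\ge0$ is the Gauss curvature of the fibers, then by the O'Neill formula
\[
\scal_{g_\delta}=2K+O(1)\qquad\text{on }U_\delta .
\]
Here and below $O(1)$ is uniform in $\delta$.

Let $\vartheta$ be the connection form of the normal circle bundle of $\Sigma$ in $X$, normalized to have integral $2\pi$ over the fibers.
The function $b=(f'-\beta)/(1-\beta)$ is $1$ near the center of the disc and $0$ near its boundary.
Therefore $\tau_\delta=-d(b\vartheta)$ extends to a smooth closed form on $\cX'$, which is supported in $U_\delta$ and represents $2\pi a_k$.
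Since $K=-f''/f$ on the unscaled disc, we have
\[
\tau_\delta=\frac{K}{1-\beta}\,\mathrm{vol}_{\mathrm{fiber}}-b\,d\vartheta .
\]
The last term is horizontal and bounded.
Put $\omega'_\delta=\omega_\delta+t\tau_\delta$.
As $|t|\le1-\beta$, there is a constant $C$ with
\begin{equation}\label{eq:lower}
\scal_{g_\delta}-2|\omega'_\delta|\ge 2K-\frac{2|t|}{1-\beta}K-C\ge-C\qquad\text{on }U_\delta .
\end{equation}
Outside $U_\delta$ nothing has been changed.

We claim that $(g_\delta,\omega'_\delta)$ is dominant for small $\delta$.
Let $q_\delta$ be its quadratic form.
There are homeomorphisms $(\cX',g_\delta)\to(\cX,g)$, equal to the identity outside $U_\delta$, whose bi-Lipschitz constants are bounded.
We use them to identify functions on the two orbifolds.

If the claim is false, there are functions $u_\delta$, for a sequence $\delta\to0$, with $\|u_\delta\|_{L^2(g)}=1$ and $q_\delta(u_\delta)\le0$.
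By \eqref{eq:lower} they are bounded in $H^1$.
So a subsequence converges weakly in $H^1$ and strongly in $L^2$ to some $u\ne0$.
Then $\int_{U_\delta}u_\delta^2\to0$.
Apply \eqref{eq:lower} and the weak lower semicontinuity of the Dirichlet integral outside each fixed neighborhood of $\Sigma$.
This gives $q(u)\le\liminf q_\delta(u_\delta)\le0$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:obstruction}
Let $(\Sigma_i,m_i)$ be a positive weighted divisor on $X$, and let $Z$ be the zonotope \eqref{eq:Z}.
Then $\langle e^{c/2}\hat A(X),[X]\rangle=0$ for every integral lift $c$ of $w_2(X)$ whose real class lies in $Z$.
If $X$ is spin, then $\alpha(X)=0$.
\end{theorem}
\begin{proof}
Write the real class of $c$ as $\sum t_ia_i$ with $|t_i|\le1-1/m_i$.
If $g$ has positive scalar curvature, then $(g,0)$ is dominant on $\cX$.
After $k$ applications of Lemma~\ref{lem:smoothing} we have a dominant pair $(g',\omega')$ on the manifold $X$ with $[\omega']=2\pi c$.

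Choose a $\mathrm{Spin}^c$-structure with first Chern class $c$, and a connection on its determinant line bundle with curvature $-i\omega'$.
The Lichnerowicz formula \cite[Appendix D]{LM} and Kato's inequality give
\[
4\|D\psi\|^2\ge\int4|\nabla\psi|^2+(\scal_{g'}-2|\omega'|)|\psi|^2\ge q(|\psi|).
\]
So the Dirac operator $D$ has no kernel, and its index $\langle e^{c/2}\hat A(X),[X]\rangle$ vanishes.
If $X$ is spin, we take all $t_i=0$ and $\omega'=0$.
Then the Clifford linear Dirac operator is invertible, so $\alpha(X)=0$.
\end{proof}

Together with Lemma~\ref{lem:BB} this proves Theorem~\ref{intro:obstruction}.
Counting zeros, as Kobayashi and Ochiai \cite{KO} did for Fano manifolds, we get the following bound.

\begin{cor}\label{cor:bound}
Let $\dim X=2n$, and let $L\in H^2(X;\Z)$ satisfy $\langle L^n,[X]\rangle\ne0$.
Assume that $w_2(X)$ is a multiple of $L$ modulo two.
If a positive weighted divisor has classes $a_i=d_iL$, then $\sum|d_i|(1-1/m_i)<n+1$.
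\end{cor}
\begin{proof}
The polynomial $c\mapsto\langle e^{cL/2}\hat A(X),[X]\rangle$ has degree $n$.
If the inequality fails, it vanishes at all integers of one parity in $[-n-1,n+1]$.
There are at least $n+1$ of these.
\end{proof}

Let $n\ge2$, let $m_0,\dots,m_{n+1}\ge2$ be pairwise coprime and put $\mu=\prod m_i$.
The Brieskorn manifold
\[
M(m)=\{z\in S^{2n+3};\ z_0^{m_0}+\dots+z_{n+1}^{m_{n+1}}=0\}
\]
is a homotopy sphere \cite{Br}.
The circle acts on it with weights $\mu/m_i$.

\begin{cor}\label{cor:brieskorn}
The $S^1$-manifold $M(m)$ has an invariant metric of positive scalar curvature if and only if $\sum1/m_i>1$.
\end{cor}
\begin{proof}
The map $z\mapsto[z_0^{m_0}:\dots:z_{n+1}^{m_{n+1}}]$ identifies the orbit space with a hyperplane $\C P^n\subset\C P^{n+1}$.
The weighted divisor consists of its intersections with the $n+2$ coordinate hyperplanes, with orders $m_i$.
By Corollary~\ref{cor:bound} and (C), it is positive if and only if $\sum(1-1/m_i)<n+1$.
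\end{proof}

\begin{cor}\label{cor:spheres}
For $n\ge2$ the standard sphere $S^{2n+1}$ has infinitely many fixed point free circle actions without an invariant metric of positive scalar curvature.
\end{cor}
\begin{proof}
Choose odd pairwise coprime $m_0,\dots,m_n$ with $\sum_{i\le n}1/m_i<1/2$, and let $A$ be their product.
Put $m_{n+1}=lA+1$, where $l$ is an even multiple of the order of $bP_{2n+2}$.
By Corollary~\ref{cor:brieskorn} it suffices to see that $M(m)$ is the standard sphere.

Let $n$ be even.
The monodromy has odd order and does not have the eigenvalue $1$.
So its characteristic polynomial takes the value $\pm1$ at $-1$, and the Kervaire invariant vanishes by Levine's criterion \cite[Section 8]{Mi}.

Let $n$ be odd.
By \cite{Br}, the signature of the Milnor fiber is $\sum(-1)^{\lfloor\sum j_i/m_i\rfloor}$, summed over $0<j_i<m_i$.
Fix $j_0,\dots,j_n$, and let $b/A$ be the fractional part of $\sum_{i\le n}j_i/m_i$.
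Then $l(A-b)$ values of $j_{n+1}$ contribute one sign and $lb$ values contribute the other.
So the signature is $l$ times the signature for $l=1$, which is divisible by eight.
Hence $M(m)$ is zero in $bP_{2n+2}$.
\end{proof}

\begin{cor}\label{cor:nonspin}
For $n\ge2$ there is a closed simply connected non-spin $S^1$-manifold $M^{2n+1}$ with isotropy groups $1$ and $\Z_3$, such that no connected sum of copies of $M$ along principal orbits has an invariant metric of positive scalar curvature.
\end{cor}
\begin{proof}
Let $V$ be $\C P^n$ if $n$ is even and the $n$-dimensional quadric if $n$ is odd.
Then $c_1(V)=\rho H$, where $H$ is the hyperplane class and $\rho$ is odd.
Let $\Sigma\subset V$ be a smooth hypersurface dual to $dH$, where $3\nmid d$ and $2d/3\ge\rho$.
Then $\pi_1(V-\Sigma)=\Z_d$ is generated by a meridian.
Therefore the orbifold $\cX$ of $(\Sigma,3)$ on $X=V\#(S^2\times S^{2n-2})$ is simply connected.

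Let $u\in H^2(X;\Z)$ be pulled back from the generator of $H^2(S^2;\Z)$.
On $\cX$ the line bundle of $\Sigma$ has a cube root, on whose fibers the local groups act faithfully.
Let $M$ be the circle bundle of the product of this root with the line bundle of $u$.
It is a manifold, and it is simply connected because its Euler class is $1$ on $S^2\times\{pt\}$.

The local groups have odd order, so $\cX$ and $X$ have the same cohomology and the same class $w_2=H$ modulo two.
The Euler class reduces to $dH+u$.
By the Gysin sequence $M$ is not spin.

The class $c=\rho H$ lies in $Z$, and $\langle e^{c/2}\hat A(X),[X]\rangle=\chi(\cO_V)=1$.
For a connected sum of $l$ copies the class $(c,\dots,c)$ lies in the zonotope and has index $l$.
So the claim follows from Theorem~\ref{thm:obstruction}.
\end{proof}

All manifolds in the last three corollaries have non-invariant metrics of positive scalar curvature by \cite{GL,St1}.

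\section{Construction of metrics of positive scalar curvature}\label{sec:construction}

In this section we construct positive divisors on products and on projective bundles.
The obvious divisors on these manifolds are unions of submanifolds which cross each other.
So we first have to remove such crossings.
The idea is that the deformation of $xy=0$ into $xy=\sigma$ is invariant under a circle action, and that it does not change the quotient orbifold.

\begin{lemma}\label{lem:crossing}
Let $\Sigma'$ and $\Sigma''$ be two members of a positive weighted divisor which have the same order $m$.
Then they can be replaced by one member $\Sigma$ of order $m$, dual to $[\Sigma']+[\Sigma'']$, in such a way that the divisor remains positive.
\end{lemma}
\begin{proof}
Put $S=\Sigma'\cap\Sigma''$.
If $S$ is empty we take the union.
Otherwise the remaining members give $S$ an orbifold structure.
By (B) we may assume that, on a tubular neighborhood $U$ of $S$, the metric is a connection metric with torpedo fibers $D^4/(\Z_m\times\Z_m)$.
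Its restriction to $\partial U$ is a connection metric with small round fibers.

The underlying manifold of $U$ is the disc bundle of a sum $\nu'\oplus\nu''$ of line bundles.
In fiber coordinates $(x,y)$ we have $\Sigma'=\{x=0\}$ and $\Sigma''=\{y=0\}$, and the remaining members are unions of fibers.
Choose a small section $\sigma$ of $\nu'\otimes\nu''$ whose restriction to every stratum of $S$ is transverse to zero.
Choose a radial cutoff function $\varphi$ which is $1$ near $S$ and $0$ near $\partial U$.
We let $\Sigma$ be $\{xy=\varphi\sigma\}$ in $U$ and $\Sigma'\cup\Sigma''$ outside $U$.
This is a submanifold in general position with the remaining members, and it has the required dual class.
Let $\mathcal U$ be $U$ with the new orbifold structure.
We have to find a metric of positive scalar curvature on $\mathcal U$ with the given boundary metric, up to isotopy.

The circle acts on $\mathcal U$ by $(x,y)\mapsto(\zeta x,\zeta^{-1}y)$.
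This action fixes $S$ and is free elsewhere.
The map $(x,y)\mapsto(xy,|x|^2-|y|^2)$ identifies the orbit space with a disc bundle in $(\nu'\otimes\nu'')\oplus\R$.
Denote its fiber coordinates by $(v,s)$.
The image of $\Sigma$ is the submanifold $\{v=\varphi\sigma\}$.
Let $\mathcal B$ be the disc bundle with the orbifold structure given by this submanifold, with order $m$, and by the remaining members.

A fiberwise diffeomorphism which is the identity near the boundary moves $\{v=\varphi\sigma\}$ to $\{v=0\}$.
So $\mathcal B$ is a bundle over $S$ with fiber $D^3/\Z_m$ and structure group $SO(2)$.
By (A) it has a connection metric of positive scalar curvature with torpedo fibers.

By the choice of $\sigma$, the zero section $\{v=0,s=0\}$ is transverse to all strata of $\mathcal B$.
Hence it is a suborbifold of codimension three.
It has a tubular neighborhood in which all members of the divisor are unions of fibers.
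The preimage of this neighborhood in $\mathcal U$ is a $D^4$-bundle with the same property, and the orbit map is fiberwise the cone on the Hopf map.
By (B) we may assume that the metric of $\mathcal B$ has torpedo fibers on this neighborhood.

Over the complement of the neighborhood, $\mathcal U$ is a principal circle bundle.
A connection metric with short circles on it has positive scalar curvature.
Near both boundaries we choose the connection so that it restricts to the Hopf connection on the fibers.
The inner boundary is then a bundle with Berger spheres $S^3$ as fibers, and the outer boundary is a bundle with Berger fibers $S^3/(\Z_m\times\Z_m)$.
Lengthening the Hopf circles until the fibers are round keeps their scalar curvature positive.
By (A) and (B) we can therefore glue in the $D^4$-bundle with torpedo fibers at the inner boundary, and the complement of $U$ at the outer boundary.
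This last step follows the proof of \cite[Theorem 4.5]{W1}.
\end{proof}

\begin{cor}\label{cor:product}
Suppose that $X$ has a positive divisor with classes $a_i$ and orders $m_i$.
Let $Q$ be a closed oriented manifold and $b_i\in H^2(Q;\Z)$.
Then $X\times Q$ has a positive divisor with classes $a_i+b_i$ and orders $m_i$.
\end{cor}
\begin{proof}
Choose a weighted divisor on $Q$ with classes $b_i$ and orders $m_i$.
By (A) the product of the two orbifolds has positive scalar curvature.
Now apply Lemma~\ref{lem:crossing} once for each $i$.
\end{proof}

\begin{cor}\label{cor:bundle}
Let $\ell$ be a line bundle over a closed oriented manifold $Q$, let $j\ge1$, and let $\xi$ be the first Chern class of the dual tautological bundle on $P(\ell\oplus\C^j)$.
Let $b_i\in H^2(Q;\Z)$, and let $d_i$ be integers with $\sum|d_i|\le j$.
Then, for arbitrary orders $m_i$, the manifold $P(\ell\oplus\C^j)$ has a positive divisor with classes $d_i\xi+b_i$.
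\end{cor}
\begin{proof}
The $j$ coordinates of $\C^j$ define $j$ bundles of hyperplanes, each dual to $\xi$.
Assign $|d_i|$ of them to the index $i$, with order $m_i$ and with coorientation given by the sign of $d_i$.
Add the preimage of a weighted divisor on $Q$ with classes $b_i$ and orders $m_i$.

The resulting orbifold is a bundle over an orbifold.
Its fiber is $S^{2j+1}/\Gamma$, where $\Gamma\subset T^{j+1}$ is the preimage of the diagonal circle under the map which raises each coordinate to the power given by its order (or by $1$, if it has not been assigned).
The round metric induces a positively curved metric on the fiber, which is invariant under the structure group.
So the claim follows from (A) and repeated use of Lemma~\ref{lem:crossing}.
\end{proof}

\section{Abelian fundamental groups}\label{sec:abelian}

Throughout this section $X$ is simply connected of dimension $N\ge5$, the $\Sigma_i$ are non-empty and connected, and $\pi=\pi_1(X^\circ)$ is abelian.
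The lattice $\Lambda$ is a direct summand of the free abelian group $H^2(X;\Z)$.
So the evaluation map $H_2(X;\Z)\to\Lambda^*=\Hom(\Lambda,\Z)$ is onto.
From the homology sequence of $(X,X^\circ)$ we get
\begin{equation}\label{eq:pi}
\pi=\Z^k/\Lambda^*,
\end{equation}
where $\Z^k$ is generated by the meridians and $\Lambda^*$ is embedded by evaluation on the $a_i$.

We speak of the \emph{non-spin case} if the universal cover of $X^\circ$ is not spin.
We speak of the \emph{spin case} if $w_2(X)$ is the reduction of some $w\in\Lambda$.
In the spin case $X$ itself need not be spin.

\begin{lemma}\label{lem:cases}
If any two of the $\Sigma_i$ meet, then one of the two cases occurs.
\end{lemma}
\begin{proof}
Assume that $w_2$ vanishes on $\pi_2(X^\circ)$.
The cokernel of $\pi_2(X^\circ)\to H_2(X^\circ;\Z)$ is $H_2(\pi;\Z)$, which is generated by products of two meridians.
These are represented by linking tori at intersection points, and such tori bound in $X$.
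So $w_2$ vanishes on the image of $H_2(X^\circ;\Z)$ in $H_2(X;\Z)$.
This image is the kernel of $H_2(X;\Z)\to\Lambda^*$, and the claim follows.
\end{proof}

Let $K=K(\Lambda^*,2)$, so that $H^2(K;\Z)=\Lambda$.
For $a\in\Lambda$ let $\ell_a$ be the line bundle over $K$ with first Chern class $a$.
The inclusion $\Lambda\subset H^2(X;\Z)$ defines a map $X\to K$.

\begin{definition}
In the non-spin case let $G_N=\Omega^{SO}_N(K)$.
In the spin case let $G_N$ be the bordism group of closed $N$-manifolds $X'$ with a map $\lambda\colon X'\to K$ and a spin structure on $TX'\oplus\lambda^*\ell_w$.
In both cases let $G_N^+\subset G_N$ be the subgroup of those classes which have a representative $(X',\lambda)$ carrying a positive divisor with classes $\lambda^*a_i$ and orders $m_i$.
\end{definition}

We use the following bordism principle.

\begin{theorem}[{\cite[Theorem A]{Ha}}]\label{thm:hanke}
Let a compact Lie group act on a compact connected oriented bordism $V$ between closed manifolds $Y'$ and $Y$, with cohomogeneity at least six.
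Assume that $Y_{\max}\to V_{\max}$ is $2$-connected and that every singular stratum of codimension two in $V$ meets $Y$.
If $Y'$ has an invariant metric of positive scalar curvature, then so does $Y$.
\end{theorem}

\begin{prop}\label{prop:bordism}
The weighted divisor $(\Sigma_i,m_i)$ is positive if and only if $[X]\in G_N^+$.
\end{prop}
\begin{proof}
One direction is trivial.
For the other let $W$ be a bordism over $K$ between $X$ and a manifold $X'$ with a positive divisor.
We may assume that $W$ is connected.
On the boundary the divisors are zero sets of sections of the bundles $\ell_{a_i}$.
Extend these to generic sections on $W$, with zero sets $\Sigma_i^W$.
Joining components by tubes along arcs which avoid the other zero sets, we make each $\Sigma_i^W$ connected.
This does not change its dual class or its boundary.
Let $W^\circ$ be the complement of the $\Sigma_i^W$.

Let $B\to K$ be the principal $T^k$-bundle with Chern classes $a_i$.
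Its homotopy sequence shows that $B$ is aspherical with fundamental group $\Z^k/\Lambda^*$.
The sections define a lift $W^\circ\to B$.
By \eqref{eq:pi}, its restriction to $X^\circ$ is an isomorphism on fundamental groups.
By surgeries on circles in $W^\circ$ we make $\pi_1(W^\circ)\to\pi_1(B)$ an isomorphism as well.
These surgeries can be done so that the lift, and in the spin case the spin structure, extend.

Now $\pi_2(W^\circ)$ is finitely generated over the Noetherian ring $\Z[\pi]$.
Since $\dim W\ge6$, we can kill the kernel of $w_2\colon\pi_2(W^\circ)\to\Z_2$ by further surgeries in $W^\circ$.
In the spin case $w_2$ is pulled back from $B$, so this kernel is the whole group.
In the non-spin case $w_2$ is non-zero on $\pi_2(X^\circ)$.
In both cases $X^\circ\to W^\circ$ becomes $2$-connected.

Applying the construction \eqref{eq:Y} to $W$, we get a $T^k$-bordism which satisfies the assumptions of Theorem~\ref{thm:hanke}.
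The claim follows from that theorem and Lemma~\ref{lem:BB}.
\end{proof}

Choose a basis $\lambda_1,\dots,\lambda_r$ of $\Lambda$, so that $K=(\C P^\infty)^r$.
Write $a_i=\sum_s a_{is}\lambda_s$, and choose integers
\begin{equation}\label{eq:ks}
k_s>\sum_i|a_{is}|,\qquad 1\le s\le r.
\end{equation}

\subsection{The non-spin case}

\begin{theorem}\label{thm:nonspin}
In the non-spin case the weighted divisor is positive if $N$ is odd or $N\ge2\sum k_s$.
\end{theorem}
\begin{proof}
We show that $G_N^+=G_N$.
The group $G_N$ is generated by products $Q\times\prod_s\C P^{j_s}$, where $Q$ is oriented and $\lambda_s$ pulls back to the hyperplane class of the $s$-th projective space.
If $\dim Q>0$, we may assume that $Q$ has positive scalar curvature \cite{GL}.
Then (A) applies to any weighted divisor on the other factors.
If $\dim Q=0$, then $N$ is even and $j_s\ge k_s$ for some $s$.
Then Corollary~\ref{cor:bundle} applies.
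\end{proof}

\subsection{The spin case}

Only the class of $w$ modulo $2\Lambda$ matters.
So we may choose $w$ and the basis in such a way that $w=\sum\epsilon_s\lambda_s$ with $\epsilon_1\in\{0,1\}$ and $\epsilon_s=0$ for $s>1$.
We also assume that $k_s\equiv\epsilon_s+1 \pmod 2$.

For $x=[X',\lambda]\in G_N$ we define the polynomial
\[
P_x(c)=\langle e^{\lambda^*c/2}\hat A(X'),[X']\rangle,\qquad c\in\Lambda\otimes\Q .
\]
It is zero if $N$ is odd.
If $N=2n$, it has degree at most $n$ and satisfies $P_x(-c)=(-1)^nP_x(c)$.
By the index theorem it takes integer values on $w+2\Lambda$.
If $w=0$, let $\alpha(x)=\alpha(X')$, and otherwise put $\alpha(x)=0$.
By Theorem~\ref{thm:obstruction}, $\alpha$ vanishes on $G_N^+$.

Our goal is the following theorem.
The integral lifts of $w_2(X)$ which lie in $Z$ are exactly the elements of $Z\cap(w+2\Lambda)$.
So, together with Theorem~\ref{thm:obstruction}, Proposition~\ref{prop:bordism} and Lemma~\ref{lem:BB}, it proves part (2) of Theorem~\ref{intro:main}.

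\begin{theorem}\label{thm:spin}
Let $x\in G_N$ be a class such that $\alpha(x)=0$ and $P_x$ vanishes on $Z\cap(w+2\Lambda)$.
Then $x\in G_N^+$ if $N$ is odd, or if $r\le1$, or if $N$ is larger than a bound which depends only on $\Lambda$, the $a_i$ and the $m_i$.
\end{theorem}

We prepare the proof by describing $G_*$.
Let $E(\epsilon)$ be the Thom spectrum of $\cO(\epsilon)$ over $\C P^\infty$, shifted so that its bottom cell has dimension zero.
Then
\[
G_*=\MSpin_*(E),\qquad E=E(\epsilon_1)\wedge\dots\wedge E(\epsilon_r).
\]
The mapping cone $C\eta$ of the stable Hopf map is the corresponding Thom spectrum of $\cO(1)$ over $\C P^1$.

\begin{constr}\label{constr:Phi}
Let $j\ge0$ with $j\equiv\epsilon+1\pmod2$.
Let $Q$ be a closed manifold with a map $f\colon Q\to\C P^1$ and a spin structure on $TQ\oplus f^*\cO(1)$.
The manifold $P(f^*\cO(1)\oplus\C^j)$ has $w_2=\epsilon\xi$.
Together with the class $\xi$ it defines an element of $\MSpin_*(E(\epsilon))$.
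This construction is induced by the Pontrjagin--Thom map of the bundle $P(\cO(1)\oplus\C^j)\to\C P^1$ and a Thom isomorphism.
So it is given by a map of $\MSpin$-modules
\[
\Phi_j\colon\MSpin\wedge\Sigma^{2j}C\eta\to\MSpin\wedge E(\epsilon).
\]

We have $\langle\xi^j,[\C P^j]\rangle=1$ and $\langle\xi^{j+1},[P(\cO(1)\oplus\C^j)]\rangle=\pm1$.
Hence $\Phi_j$ maps the two cells of its source with degree $\pm1$ to the cells of $E(\epsilon)$ of dimensions $2j$ and $2j+2$.
It follows that the $\Phi_j$, together with the bottom cell if $\epsilon=0$, give a decomposition of $\MSpin\wedge E(\epsilon)$ into a wedge of $\MSpin$-modules.
Composing with $\MSpin\to ko$ we get a decomposition of $ko\wedge E(\epsilon)$ in the same way.
\end{constr}

\begin{lemma}\label{lem:kernel}
If $x\in G_N$ satisfies $P_x=0$ and $\alpha(x)=0$, then $x\in G_N^+$.
\end{lemma}
\begin{proof}
We have $ko\wedge C\eta\simeq ku$, and $E(\epsilon)$ has only even cells.
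So by Construction~\ref{constr:Phi}, $ko\wedge E$ is a wedge of even suspensions of $ku$ and, if $w=0$, of one copy of $ko$.
The component of $x$ in this copy is $\alpha(x)$.
The other components lie in a torsion-free group, and the rational $ko$-class of $x$ is determined by $P_x$.
Hence $x$ maps to zero in $ko_N(E)$.

Stolz \cite{St2} proved that, at the prime two, the $\mathbb HP^2$-bundle transfer is a split surjection of spectra onto the fiber of $\MSpin\to ko$.
Therefore an odd multiple of $x$ is represented by an $\mathbb HP^2$-bundle with structure group $PSp(3)$ whose map to $K$ factors through the base.
By (A), the preimage of any weighted divisor on the base is positive.

After inverting two, $G_*$ is a free $\Omega^{\mathrm{Spin}}_*[\frac12]$-module, and a basis of it maps to a $ko_*[\frac12]$-basis of $ko_*(E)[\frac12]$.
So, for some $l$, the class $2^lx$ is a sum of products $Q\times X'$, where $Q$ is a spin manifold with $\alpha(Q)=0$ and constant map to $K$.
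By \cite{St1} we may assume that $Q$ has positive scalar curvature, and (A) applies again.
Thus both an odd multiple of $x$ and $2^lx$ lie in $G_N^+$.
\end{proof}

Consider the box
\[
R=\Bigl\{\sum c_s\lambda_s\in w+2\Lambda;\ |c_s|\le k_s-1\Bigr\}.
\]
It is symmetric about the origin, and each coordinate takes $k_s$ values on it.
By \eqref{eq:ks} it contains $Z\cap(w+2\Lambda)$.

\begin{lemma}\label{lem:box}
If $x\in G_N$ satisfies $P_x|_R=0$ and $\alpha(x)=0$, then $x\in G_N^+$.
\end{lemma}
\begin{proof}
Take the smash product over $\MSpin$ of the $r$ decompositions of Construction~\ref{constr:Phi}.
Write $x=x'+x''$, where $x'$ is the component in those summands which involve, for some $s$, a map $\Phi_j$ with $j\ge k_s$ in the $s$-th factor.

The class $x'$ is a sum of classes of bundles $P(\ell\oplus\C^j)\to Q$ with $j\ge k_s$, on which $\lambda_s$ pulls back to $\xi$ and the other basis elements come from $Q$.
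By Corollary~\ref{cor:bundle} and \eqref{eq:ks} we have $x'\in G_N^+$.
For $c\in R$, the $\mathrm{Spin}^c$ Dirac operator on a fiber is the Dolbeault operator of $\cO((c_s-j-1)/2)$ on $\C P^j$.
This line bundle has no cohomology, because $|c_s|<j+1$.
By the index theorem for families, $P_{x'}|_R=0$.

The summands which contribute to $x''$ involve only maps $\Phi_j$ with $j\le k_s-2$ in the $s$-th factor.
On the corresponding manifolds $\lambda_s^{k_s}$ pulls back to zero.
So $P_{x''}$ has degree less than $k_s$ in $c_s$, for every $s$.
Since it vanishes on $R$, it is zero.
Moreover, $\alpha(x'')=\alpha(x)-\alpha(x')=0$.
Now Lemma~\ref{lem:kernel} shows that $x''\in G_N^+$.
\end{proof}

It remains to realize the points of $R$ outside the zonotope by positive divisors.
We write $\delta_c$ for the function on $R$ which is $1$ at $c$ and $0$ elsewhere.

\begin{lemma}\label{lem:delta}
Let $c\in R-Z$.
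For all sufficiently large $n$ there is a class $y\in G_{2n}^+$ with $P_y|_R=\delta_c+(-1)^n\delta_{-c}$.
\end{lemma}
\begin{proof}
We first ignore positivity.
Let $n'+1\ge\sum(k_s-1)$, and let $Q$ be a product $\prod_s\C P^{j_s}\times(\C P^1)^l$ of complex dimension $n'+1$.
Map $Q$ to $K$ so that $\lambda_s$ pulls back to the hyperplane class of the $s$-th factor.
We omit pullbacks from the notation.
Put $e=c_1(Q)-w$ and
\[
p(c')=\langle e^{(c'+e)/2}\hat A(Q),[Q]\rangle=\prod_s\binom{(c'_s-\epsilon_s)/2+j_s}{j_s},
\]
where $e^{(\,\cdot\,)}$ denotes the exponential series.
A submanifold $D\subset Q$ dual to $c_1(Q)-w$ has $w_2(D)=w$, so it defines a class in $G_{2n'}$.
Its polynomial is
\[
\bigl\langle e^{c'/2}\,2\sinh\bigl((c_1(Q)-w)/2\bigr)\hat A(Q),[Q]\bigr\rangle=p(c')+(-1)^{n'}p(-c').
\]
By Newton interpolation, $\delta_c$ is the restriction to $R$ of an integral linear combination of these polynomials $p$ with $j_s<k_s$.
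So there is a class $y'\in G_{2n'}$ with $P_{y'}|_R=\delta_c+(-1)^{n'}\delta_{-c}$.

Since $Z$ is compact and convex and $c\notin Z$, there is a $\phi\in\Lambda^*$ with
\[
\rho=\phi(c)>\max_Z\phi=\sum_i|\phi(a_i)|\Bigl(1-\frac1{m_i}\Bigr).
\]
We may assume that $\rho\ge2$.
Map $\C P^{\rho-1}$ to $K$ so that $a\in\Lambda$ pulls back to $\phi(a)H$.
As $\phi(w)\equiv\rho\pmod2$, this defines a class in $G_{2\rho-2}$.
By (C), generic hypersurfaces of degrees $|\phi(a_i)|$, cooriented according to the sign of $\phi(a_i)$, form a positive divisor.
The polynomial of this class has the value $\chi(\cO)=1$ at $c$, and hence the value $(-1)^{\rho-1}$ at $-c$.

Let $y$ be the class of the product of $\C P^{\rho-1}$ with a representative of $y'$, mapped to $K$ by the sum of the two maps.
Then $y\in G_{2n}^+$ for $n=n'+\rho-1$, by Corollary~\ref{cor:product}.
The polynomial $P_y$ is the product of the polynomials of the factors, so it has the required values.
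\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spin}]
If $N$ is odd or $r=0$, then $P_x=0$ and Lemma~\ref{lem:kernel} applies.
So let $N=2n$.

At first let $n$ be so large that Lemma~\ref{lem:delta} applies to all of the finitely many points of $R-Z$.
The function $P_x|_R$ is integer valued, vanishes on $R\cap Z$ and has parity $(-1)^n$.
So after subtracting an element of $G_N^+$ from $x$ we may assume that $P_x|_R=0$.
Then $x\in G_N^+$ by Lemma~\ref{lem:box}.
There are only finitely many classes $w$ modulo $2\Lambda$, so the bound on $N$ can be chosen independently of $w$.

Now let $r=1$ and let $n$ be arbitrary.
We identify $\Lambda$ with $\Z$.
Then $w=\epsilon\in\{0,1\}$ and $Z=[-\Delta,\Delta]$ with $\Delta=\sum|a_i|(1-1/m_i)$.
For $\Delta<\rho\le n+1$ with $\rho\equiv\epsilon\pmod2$, let $V_\rho\subset\C P^{n+1}$ be a smooth hypersurface of degree $n+2-\rho$.
It has $c_1=\rho H$, so together with $H$ it defines a class $v_\rho\in G_N$.
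By (C), its intersections with generic hypersurfaces of degrees $|a_i|$ form a positive divisor.
Hence $v_\rho\in G_N^+$.

For $c\equiv\epsilon\pmod2$ we have $P_{v_\rho}(c)=\chi(V_\rho,\cO((c-\rho)/2))$.
By Kodaira's vanishing theorem this is $0$ for $|c|<\rho$ and $1$ for $c=\rho$.
We subtract integral multiples of the $v_\rho$ from $x$, in the order of increasing $\rho$.
In view of the parity of $P_x$, we can achieve in this way that $P_x(c)=0$ for all $c\equiv\epsilon\pmod2$ with $|c|\le n+1$.
These are more than $n$ zeros, so $P_x=0$.
We still have $\alpha(x)=0$, and Lemma~\ref{lem:kernel} completes the proof.
\end{proof}

\end{document}
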